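# A short proof that every rigidity circuit has a resultant tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malić and Streinu proved that every circuit of the planar rigidity matroid is built from copies of $K_4$ by combinatorial resultants, and hence that its circuit polynomial is computed by resultants and factorization. Their proof uses the decomposition into 3-connected components and a theorem of Berg and Jordán. We replace both by a degree count and one application each of the augmentation and circuit elimination axioms.

## 1. Introduction

### The theorems

Graphs are finite and simple, and are identified with their edge sets. We write $V(F)$ for the set of vertices met by $F$, and $F-v$ for $F$ without the edges at $v$.

A graph $F$ is *independent* if $|F'|\le 2|V(F')|-3$ for every nonempty $F'\subseteq F$. A *circuit* is a minimal dependent graph. The independent graphs form the planar rigidity matroid, in which $K_m$ has rank $2m-3$ for $m\ge2$ [4]. We use two matroid axioms.

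- **Augmentation.** An independent set of fewer than $2m-3$ edges on a given set of $m$ vertices stays independent when a suitable new edge on these vertices is added.
- **Elimination.** If $A\ne B$ are circuits and $e\in A\cap B$, then $(A\cup B)-e$ is dependent.

The *combinatorial resultant* of distinct graphs $A,B$ at a common edge $e$ is
$$\operatorname{CRes}(A,B,e)=(A\cup B)-e .$$
A *resultant tree* for a circuit $C$ is a binary tree of circuits with root $C$ and with copies of $K_4$ as leaves. Each internal node is a combinatorial resultant of its two children, and has more vertices than either of them.

The main result of Malić and Streinu [6, Theorems 1 and 2] has a combinatorial half and an algebraic half.

**Theorem 1.** *Every circuit on $n$ vertices has a resultant tree, of depth at most $n-4$. The children of each node can be found in polynomial time.*

For the algebraic half, take a variable $x_e$ for each edge $e$ of $K_N$, and write $\mathbb Q[F]=\mathbb Q[x_e:e\in F]$. The *Cayley–Menger ideal* $I=I_N$ is generated by the $5\times5$ minors of
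$$\begin{pmatrix}0&\mathbf 1^{T}\\ \mathbf 1&(x_{ij})\end{pmatrix},\qquad x_{ii}=0,\quad x_{ij}=x_{ji}.$$
Two classical facts underlie the statement, here as in [6]:

- $I$ is prime;
- $I\cap\mathbb Q[F]=0$ if and only if $F$ is independent.

The second is the algebraic form of the Pollaczek-Geiringer–Laman theorem. See [4, 9, 11] for this background.

The *circuit polynomial* $p_C$ of a circuit $C$ is the irreducible polynomial in $I\cap\mathbb Q[C]$. It is unique up to a scalar [3], as we reprove below.

**Theorem 2.** *The polynomial $p_C$ can be computed from the leaves upward along any resultant tree for $C$. At a leaf, the circuit polynomial is the Cayley–Menger determinant of the four vertices. At a node $D=\operatorname{CRes}(A,B,e)$, the Sylvester resultant $\operatorname{Res}(p_A,p_B,x_e)$ is nonzero, and $p_D$ is, up to a scalar, its only irreducible factor that belongs to $I$.*

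### The previous proof

The simplest earlier proof I know is that of [6]. The journal version [7] and the later account [8] follow the same route, which has two cases.

1. A circuit that is not 3-connected is split at a separating pair. This uses the Tutte decomposition and the fact that a 2-split of a circuit gives two circuits.
2. A 3-connected circuit $C$ with at least five vertices is handled by a theorem of Berg and Jordán [1, Theorem 3.8], a main step in their proof of Connelly's conjecture. It supplies a degree-3 vertex $a$ and a new edge $e$ between two neighbours of $a$ such that $C-a+e$ *is* a circuit. The second child is the circuit in $C-b+e$, where $b$ is a degree-3 vertex not adjacent to $a$.

### What is new

The new point is the choice of $e$. We do not need $C-a+e$ to be a circuit. We only need the circuits *contained in* $C-a+e$ and $C-b+e$ to be different. This holds whenever $C-a-b+e$ is independent, and such an $e$ exists by augmentation.

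Thus **any** two non-adjacent vertices of degree 3 work, in **any** circuit. The proof has no cases, and uses no connectivity theory, Henneberg moves, 2-sums or results from [1].

The use of two non-adjacent degree-3 vertices comes from [6]. So does the passage from Theorem 1 to Theorem 2, which is included in a short form. A related device appears in Tyomkyn's work on a different problem [10, Section 4]: he eliminates an added edge from two circuits that are distinguished by a degree-3 vertex.

Sections 2 and 3 contain the whole proof. The appendix recovers a by-product of the argument in [6] that neither theorem needs.

## 2. Proof of Theorem 1

Let $C$ be a circuit on $n$ vertices. It violates the count $|C|\le 2n-3$, while its nonempty proper subsets satisfy their counts. Hence $|C|=2n-2$. In particular $n\ge4$, and $C=K_4$ if $n=4$.

For each vertex $v$ we have $|C-v|\le 2(n-1)-3$, so $\deg v\ge3$. Since $\sum_v(4-\deg v)=4$, at least four vertices have degree 3. If $n\ge5$, two of them are non-adjacent, for otherwise $C$ would properly contain the dependent graph $K_4$.

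**Lemma 3.** *Let $a,b$ be non-adjacent vertices of degree 3 in a circuit $C$. Then $C=\operatorname{CRes}(A,B,e)$ for some edge $e$ and circuits $A,B$ with $V(A)\subseteq V(C)-a$ and $V(B)\subseteq V(C)-b$.*

*Proof.* The graph $H=C-a-b$ is independent and has $2n-8=2(n-2)-4$ edges. By augmentation, there is an edge $e\notin H$ with both ends in $V(C)\setminus\{a,b\}$ such that $H+e$ is independent. Note that $e\notin C$.

Each of $C-a+e$ and $C-b+e$ has $2(n-1)-2$ edges on $n-1$ vertices, and so is dependent. Choose circuits
$$A\subseteq C-a+e,\qquad B\subseteq C-b+e .$$
Both contain $e$, because $C-a$ and $C-b$ are independent. They are distinct, because $A\cap B\subseteq H+e$ is independent.

By elimination, $(A\cup B)-e$ is a dependent subset of the circuit $C$. It therefore equals $C$. ∎

Apply the lemma recursively to every circuit with at least five vertices. The number of vertices drops at each step, so we obtain a resultant tree of depth at most $n-4$.

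Each step takes $O(n^2)$ independence tests. To find $e$, try all pairs of vertices. To find a circuit in a dependent graph, go through its edges and discard each one whose removal leaves the graph dependent. Independence can be tested in polynomial time [5]. This proves Theorem 1. ∎

**Example.** Let $C$ be the "double banana", the union of the complete graphs on $1234$ and $1456$ with the edge $14$ removed. Take $a=2$ and $b=5$. Then $H$ is the 4-cycle $1346$, and $e$ may be either diagonal. The choice $e=14$ gives two copies of $K_4$, and $e=36$ gives two wheels with four spokes. These are the two decompositions exhibited in [6].

## 3. Proof of Theorem 2

Let $f,g$ be polynomials over $\mathbb Q$ that both involve a variable $x$. Their resultant with respect to $x$ lies in the ideal $(f,g)$ and involves only their other variables. It is zero exactly when $f$ and $g$ have a common factor involving $x$ [2, Chapter 3]. Hence:

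> $(\ast)$ If $f,g\in I$ are irreducible, are not proportional, and both involve $x_e$, then $\operatorname{Res}(f,g,x_e)$ is a nonzero element of $I$ in the remaining variables of $f$ and $g$.

Let $D$ be a circuit. The ideal $I\cap\mathbb Q[D]$ is nonzero and prime, so it contains an irreducible polynomial $p_D$. Each of its nonzero elements involves every variable of $D$, because proper subsets of $D$ are independent. By $(\ast)$, it follows that $p_D$ is its only irreducible element up to a scalar.

At a leaf, the Cayley–Menger determinant of the four vertices lies in $I$. It is irreducible because, after relabelling, it generates the prime ideal $I_4$. So it is the circuit polynomial.

At a node $D=\operatorname{CRes}(A,B,e)$, the polynomials $p_A$ and $p_B$ both involve $x_e$. They are not proportional, since $A\ne B$. By $(\ast)$, their resultant is a nonzero element of $I\cap\mathbb Q[D]$. As $I$ is prime, some irreducible factor of the resultant belongs to $I$. Every such factor lies in $I\cap\mathbb Q[D]$, so it is $p_D$ up to a scalar. ∎

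## Appendix. One child can be made to lose exactly one vertex

For a 3-connected circuit, the construction in [6] produces one child with exactly $n-1$ vertices. This is not part of Theorems 1 and 2. For completeness we prove it directly, and for all circuits. The argument adapts the critical-set method of Berg and Jordán [1] without quoting their results. We do not claim that this child is 3-connected, a further property that [8] takes from [1] in the 3-connected case.

**Proposition 4.** *Every circuit $C$ on $n\ge5$ vertices equals $\operatorname{CRes}(A,B,e)$ for circuits $A,B$ with $|V(A)|=n-1$ and $|V(B)|\le n-1$. They can be found in polynomial time.*

Put $V=V(C)$, and let $i(X)$ count the edges of $C$ inside $X$. Every $X\subsetneq V$ with $|X|\ge2$ has $i(X)\le2|X|-3$. Call such a set *tight* if equality holds. Call a vertex *cubic* if it has degree 3. A tight set $X$ has the following properties.

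**(T1)** *If $Y$ is tight, $|X\cap Y|\ge2$ and $X\cup Y\ne V$, then $X\cup Y$ is tight and no edge joins $X\setminus Y$ to $Y\setminus X$.*

Indeed, if there are $d$ such edges, then
$$i(X)+i(Y)+d=i(X\cup Y)+i(X\cap Y)\le 2|X|+2|Y|-6=i(X)+i(Y).$$

**(T2)** *$X$ induces a connected graph with no cut vertex.*

Otherwise, adding the counts for the two sides gives $i(X)\le2|X|-4$.

**(T3)** *If $w\notin X$ and $X+w\ne V$, then $w$ has at most two neighbours in $X$. If it has two, then $X+w$ is tight.*

This is the count for $X+w$.

**(T4)** *Some cubic vertex outside $X$ has at most one cubic neighbour outside $X$.*

Let $P=V\setminus X$. Exactly $2|P|+1$ edges meet $P$, and at most $2|P|-2$ lie inside it. So the degrees in $P$ sum to less than $4|P|$, and the set $Q$ of cubic vertices in $P$ is nonempty. Exactly $3|Q|-i(Q)$ edges meet $Q$. By the count for $V\setminus Q$, this number is at least $2|Q|+1$. Thus $i(Q)<|Q|$, which gives (T4).

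Call a cubic vertex $a$ *bad* if every two vertices of $V-a$ lie together in a tight proper subset of $V-a$.

**Claim.** *Let $x,y$ be distinct neighbours of a bad vertex $a$. Then $V-a=X\cup Y$, where $x\notin X$, $y\notin Y$, the sets $X+a$ and $Y+a$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$.*

*Proof.* Let $z$ be the third neighbour of $a$. Choose tight proper subsets $X\supseteq\{y,z\}$, $Y\supseteq\{x,z\}$ and $Z\supseteq\{x,y\}$ of $V-a$. By (T3), the sets $X+a$ and $Y+a$ are tight, and

> $(\dagger)$ a tight subset of $V-a$ containing $x,y,z$ equals $V-a$.

In particular $x\notin X$, $y\notin Y$ and $z\notin Z$. If $|X\cap Y|\ge2$, we are done by (T1) and $(\dagger)$. So suppose $X\cap Y=\{z\}$.

If $|X\cap Z|\ge2$, then in the same way $X\cup Z=V-a$, with no edge between $Z\setminus X$ and $X\setminus Z$. By (T2) there is a path from $x$ to $z$ inside $Y$. It must meet $X\cap Z$, which gives a second vertex of $X\cap Y$. Hence $X\cap Z=\{y\}$, and similarly $Y\cap Z=\{x\}$.

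Now $X,Y,Z$ span disjoint edge sets of total size $2|X\cup Y\cup Z|-3$. So their union is tight and spans no other edge. By $(\dagger)$ it equals $V-a$.

Since $n\ge5$, the union contains a vertex $w\notin\{x,y,z\}$, and by symmetry we may assume $w\in X$. Then $\{y,z\}$ separates $w$ from $x$ in $C-a$. By (T2), every tight subset of $V-a$ containing $w$ and $x$ also contains $y$ and $z$, and so equals $V-a$. This contradicts the badness of $a$. ∎

*Proof of Proposition 4.* Some vertex is not cubic, since $4n-4>3n$. The ends of any edge avoiding it form a tight set. So we may choose $U$ maximal among the tight sets that miss some non-cubic vertex.

Take $a\notin U$ as in (T4). By (T3) and maximality, $a$ has at most one neighbour in $U$. It therefore has a non-cubic neighbour $x\notin U$, and another neighbour $y$ that is non-cubic or lies in $U$.

Suppose $a$ is bad, and take $X,Y$ from the Claim.

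- If $|U\cap X|\ge2$, then $U\cup(X+a)$ misses $x$ and is tight by (T1). This contradicts maximality.
- If $|U\cap X|\le1$, then a vertex of $U\setminus Y$ would have no neighbour in $U$. So $U\subseteq Y$ by (T2). Then $y\notin U$, so $y$ is non-cubic. The tight set $Y+a$ misses $y$, again contradicting maximality.

Hence $a$ is not bad, and some pair $e\subseteq V-a$ lies in no tight proper subset of $V-a$. In particular $e\notin C$. As in Lemma 3, $C-a+e$ contains a circuit $A$ with $e\in A$. The set $V(A)$ is tight, so $V(A)=V-a$.

There are at least four cubic vertices, so one of them, $b$, is neither $a$ nor an end of $e$. The graph $C-b+e$ contains a circuit $B$ with $e\in B$. We have $A\ne B$ because $b\in V(A)\setminus V(B)$. Elimination gives $C=\operatorname{CRes}(A,B,e)$. Trying all pairs $(a,e)$ finds such a decomposition in polynomial time. ∎
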